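\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cp}{\mathcal C_{\overline\Omega}(r_1,r_2)}

\begin{document}
\title[Spacelike radial graphs]{A short proof of the Bonheure--Iacopetti theorem\\
on spacelike radial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Bonheure and
Iacopetti for spacelike radial graphs over bounded domains of the hyperbolic space
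$\HH^n\subset\LL^{n+1}$. The gradient bound is explicit, and is obtained by comparing
the values of the solution at two points. The prescribed function need only be
H\"older continuous and may change sign. Its monotonicity is used only for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

Radial graphs are the hypersurfaces that project injectively along the rays from a
fixed origin. In euclidean space, the study of their mean curvature goes back to
Rad\'o \cite{Rado}, Serrin \cite{Serrin}, and Treibergs and Wei \cite{TW}.

Here the ambient space is the Lorentz-Minkowski space $\LL^{n+1}$, $n\ge2$, that is,
$\R^{n+1}$ with the form $\langle x,y\rangle=x_1y_1+\dots+x_ny_n-x_{n+1}y_{n+1}$. The
unit sphere is replaced by the hyperbolic space
$\HH^n=\{\langle x,x\rangle=-1,\ x_{n+1}>0\}$. Bartnik and Simon \cite{BS} solved the
Dirichlet problem for spacelike cartesian graphs of prescribed mean curvature, and
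Gerhardt \cite{Ger} and Bartnik \cite{Bar} treated more general spacetimes. Radial
graphs over bounded domains of $\HH^n$ were studied by Bonheure and Iacopetti
\cite{BI}, and entire ones by Cora, Iacopetti and Maniscalco \cite{CIM}.

\medskip

Let $\Omega\subset\HH^n$ be a bounded domain. The radial graph of $u:\Ob\to\R$ and the
conical cap of radii $r_1<r_2$ are
\[
\Sigma(u):=\{e^{u(q)}q;\ q\in\Ob\},\qquad
\Cp:=\{\lambda q;\ q\in\Ob,\ r_1\le\lambda\le r_2\}.
\]
Writing $u_i$, $u_{ij}$ for covariant derivatives in an orthonormal frame of $\HH^n$,
the problem of \cite{BI} is
\begin{equation}\label{P}
\begin{cases}
\displaystyle\sum_{i,j=1}^n\big((1-|\nabla u|^2)\delta_{ij}+u_iu_j\big)u_{ij}
=n(1-|\nabla u|^2)-n(1-|\nabla u|^2)^{3/2}e^uH(e^uq)&\text{in }\Omega,\\
|\nabla u|<1&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Solutions are understood in $C^2(\Omega)\cap C^0(\Ob)$. As pointed out in \cite{CIM},
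this equation differs by a sign from the one expressing that $\Sigma(u)$ has mean
curvature $H$, and the results of \cite{BI} concern \eqref{P} as written. We work with
\eqref{P} and deduce the result for the other sign in Remark \ref{rem:sign}.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$ and $0<r_1\le1\le r_2$, $r_1\ne r_2$. Let $\Omega\subset\HH^n$ be
a bounded domain of class $C^{2,\alpha}$, and let $H\in C^{0,\alpha}(\Cp)$ satisfy
\begin{itemize}
\item[i)] $H(r_1q)\ge r_1^{-1}$ and $H(r_2q)\le r_2^{-1}$ for all $q\in\Ob$.
\end{itemize}
Then \eqref{P} has a solution $u\in C^{2,\alpha}(\Ob)$ with $\max_{\Ob}|\nabla u|<1$
and $\Sigma(u)\subset\Cp$. If moreover
\begin{itemize}
\item[ii)] $\lambda\mapsto\lambda H(\lambda q)$ is non-increasing on $[r_1,r_2]$ for
all $q\in\Ob$,
\end{itemize}
then no other solution of \eqref{P} has its radial graph in $\Cp$.
\end{theorem}

The main theorem of Bonheure and Iacopetti \cite[Theorem 1.3]{BI} is the special case
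where $\Omega$ is of class $C^{3,\alpha}$ with a uniform exterior ball condition, $H$
is positive and of class $C^{1,\alpha}$, the inequalities in i) are strict, and ii)
holds. Theorem \ref{main} also contains their Theorems 1.4 and 1.5. It shows that, for
existence, both the sign condition and the monotonicity can be dropped, a question
raised in the introduction of \cite{BI}.

\medskip

The difficulty of the problem is to keep $|\nabla u|$ away from $1$. The earlier
arguments differentiate the equation in order to bound $\nu=(1-|\nabla u|^2)^{-1/2}$.
In \cite[Sect.~8]{BI}, which follows \cite{Ger}, this is combined with Stampacchia's
truncation method and $L^p$ estimates for $\nu$. The global gradient bound of
\cite{BS}, valid for cartesian graphs of bounded mean curvature, also rests on
integral estimates. The shortest alternative known to us is Bartnik's method
\cite[Theorem 3.1]{Bar}, a version of which is worked out for radial graphs in
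\cite{CIM}. It applies the maximum principle to $\nu e^{\lambda u}$. For this it needs
a formula for the Laplacian of $\nu$ on the hypersurface, a refined lower bound for the
second fundamental form, three derivatives of $u$ and one of $H$.

Our gradient estimate uses none of these ingredients. After division by
$1-|\nabla u|^2$, the equation reads
\begin{equation}\label{E}
\cL u:=\Delta u+\frac{\nabla^2u(\nabla u,\nabla u)}{1-|\nabla u|^2}
=n\Big(1-\sqrt{1-|\nabla u|^2}\;e^uH(e^uq)\Big),
\end{equation}
and all we use about the right-hand side is that it is bounded. In one variable, the
equation $\cL\varphi=-K$ has solutions whose slope is a hyperbolic tangent, and so
stays below $1$ however large $K$ is. The second derivative test shows that such a
$\varphi$ is a modulus of continuity for $u$ (Proposition \ref{grad}). The same
$\varphi$ gives the barrier at the boundary. As in \cite{BI}, and unlike in
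\cite{CIM}, the resulting bound depends on the diameter of $\Omega$.

The two-point technique itself is classical. It originates with Kruzhkov \cite{Kr},
and Ishii and Lions \cite{IL} used the concavity of the modulus to absorb lower order
terms. The closest arguments to ours are those of Andrews and Clutterbuck, who combine
it with boundary barriers in \cite[Sect.~4]{AC1} and use it on manifolds in
\cite{AC2}, and those of Andrews and Xiong \cite{AX} for elliptic equations without
explicit dependence on the point. Our contribution is the observation that, with the
modulus above, it gives strict spacelikeness in a few lines. The remaining devices are
standard and all appear in \cite{BI}: barriers depending on the distance from an
exterior ball (see \cite{Ger}), a modification of the operator for large gradients
(see \cite{T82}), a fixed point theorem, and Hopf's maximum principle.

\medskip

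Sect.~2 sets up the notation and states the textbook results that we quote. The
gradient estimate is proved in Sect.~3, and Theorem \ref{main} in Sect.~4.

\section{Notation and preliminary results}

Let $g$ and $d$ be the metric and the distance of $\HH^n$. We have
$\cosh d(x,y)=-\langle x,y\rangle$ and $T_x\HH^n=x^\perp$. The geodesic leaving $x$
with unit velocity $e$ is $t\mapsto x\cosh t+e\sinh t$, and the second derivative of a
function $u$ along it, at $t=0$, is $\nabla^2u(e,e)$. The distance is smooth off the
diagonal, and for $\xi\in\HH^n$ the function $\rho=d(\xi,\cdot)$ satisfies
\begin{equation}\label{hess}
|\nabla\rho|=1,\qquad
\nabla^2\rho=\coth\rho\,(g-\mathrm d\rho\otimes\mathrm d\rho)
\qquad\text{in }\HH^n\setminus\{\xi\}.
\end{equation}

We say that $\Omega$ \emph{has exterior balls of radius $\sigma>0$} if for every
$y\in\partial\Omega$ there is $\xi\in\HH^n$ with $d(\xi,y)=\sigma$ and
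$d(\xi,\cdot)\ge\sigma$ on $\Ob$. By the tubular neighbourhood theorem, every bounded
$C^2$ domain has this property for some $\sigma$.

At points where $|\nabla u|<1$ we set
\[
L_uw:=\Delta w+\frac{\nabla^2w(\nabla u,\nabla u)}{1-|\nabla u|^2}.
\]
This is a linear elliptic operator in $w$, and $\cL u=L_uu$. Note that
$\cL(-u)=-\cL u$. In an orthonormal basis $e_1,\dots,e_n$ such that $\nabla u$ is a
multiple of $e_1$, we have
\begin{equation}\label{frame}
\cL u=\frac{u_{11}}{1-|\nabla u|^2}+\sum_{i=2}^nu_{ii}.
\end{equation}

The Poincar\'e model is a global chart of $\HH^n$ in which $g_{ij}=\mu^2\delta_{ij}$,
with $\mu$ smooth and positive. Through it we regard a bounded domain
$\Omega\subset\HH^n$ as a bounded domain of $\R^n$, with partial derivatives
$\partial_i$ and H\"older norms $|\cdot|_{k,\beta}$, $\beta\in(0,1)$. We quote four
classical results, in which repeated indices are summed.

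\begin{itemize}
\item[(A)] \emph{Maximum principle} (from Hopf's theorem, \cite[Theorem 3.5]{GT}). Let
$U\subset\R^n$ be bounded and open. Let $w\in C^2(U)\cap C^0(\overline U)$ satisfy
$a^{ij}\partial_{ij}w+b^i\partial_iw\ge0$ in $U$, where the coefficients are continuous
in $U$ and $(a^{ij})$ is positive definite. If $w\le0$ on $\partial U$, then $w\le0$
in $U$.

\item[(B)] \emph{Schauder theory} \cite[Theorems 3.7, 6.6, 6.14]{GT}. Let $\Omega$ be
of class $C^{2,\beta}$, let $a^{ij},b^i,h\in C^{0,\beta}(\Ob)$, and let
$(a^{ij})\ge cI$ with $c>0$. The problem $a^{ij}\partial_{ij}u+b^i\partial_iu=h$,
$u|_{\partial\Omega}=0$, has a unique classical solution. It belongs to
$C^{2,\beta}(\Ob)$ and $|u|_{2,\beta}\le C|h|_{0,\beta}$, where $C$ depends only on
$\Omega$, $\beta$, $c$ and a bound for the $C^{0,\beta}$ norms of the coefficients.

\item[(C)] \emph{Ladyzhenskaya--Ural'tseva estimate} \cite[Theorem 13.7]{GT}. Let
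$\Omega$ be of class $C^2$, let $a^{ij}\in C^1(\Ob\times\R^n)$ be positive definite,
and let $b\in C^0(\Ob\times\R\times\R^n)$. Suppose that $u\in C^2(\Ob)$ solves
$a^{ij}(x,\partial u)\partial_{ij}u+b(x,u,\partial u)=0$, $u|_{\partial\Omega}=0$, and
that $|u|_{C^1}\le M$. Then $|u|_{1,\beta}\le C$, where $\beta\in(0,1)$ and $C$ depend
only on $\Omega$, $M$ and the following bounds on the set $\{|z|+|p|\le M\}$: a
positive lower bound for $(a^{ij}(x,p))$, and upper bounds for the $C^1$ norms of the
$a^{ij}$ and for $|b(x,z,p)|$.

\item[(D)] \emph{Leray--Schauder theorem} \cite[Theorem 11.3]{GT}. Let $T$ be a
continuous map of a Banach space into itself which sends bounded sets to relatively
compact sets. If the set of all solutions of $u=tTu$, $t\in[0,1]$, is bounded, then $T$
has a fixed point.
\end{itemize}

\section{The a priori estimate}

In the next statement nothing is required of $u$ at points where its gradient is large.
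This will leave us free to modify the equation there.

\begin{proposition}\label{grad}
Let $\Omega\subset\HH^n$ be a bounded domain of diameter $D$ with exterior balls of
radius $\sigma$. Given $\Lambda\ge0$, set
\[
K:=\Lambda+n\coth\sigma,\qquad\theta:=\tanh(KD)<1.
\]
Suppose that $u\in C^2(\Omega)\cap C^0(\Ob)$ vanishes on $\partial\Omega$, and that
$|\cL u|\le\Lambda$ at every point of $\Omega$ where $|\nabla u|\le\theta$. Then
$|u(x)-u(y)|\le\theta\,d(x,y)$ for all $x,y\in\Ob$. In particular $|u|\le D$ and
$|\nabla u|\le\theta$ in $\Omega$.
\end{proposition}

\begin{proof}
The function $\varphi(s):=\int_0^s\tanh\big(K(D-\tau)\big)\,d\tau$ is smooth on $\R$
and satisfies
\begin{equation}\label{ode}
\varphi(0)=0,\qquad0\le\varphi'\le\theta\ \text{ on }[0,D],\qquad
\frac{\varphi''}{1-(\varphi')^2}=-K.
\end{equation}
It therefore suffices to show that
\[
Z(x,y):=u(x)-u(y)-\varphi(d(x,y))\le0\qquad\text{on }\Ob\times\Ob.
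\]

\noindent\textbf{Step 1}: $Z\le0$ if one of the two points lies on $\partial\Omega$.

Fix $y\in\partial\Omega$, let $\xi$ be the centre of an exterior ball at $y$, and put
$\rho:=d(\xi,\cdot)$ and $w:=\varphi(\rho-\sigma)$. On $\Ob$ we have
$0\le\rho-\sigma\le d(\cdot,y)\le D$, hence $0\le w\le\varphi(d(\cdot,y))$. Suppose
that $u-w$ has a positive maximum on $\Ob$. It is attained in $\Omega$, at a point
where $\nabla u=\nabla w$ and $\nabla^2u\le\nabla^2w$. There $|\nabla u|\le\theta$,
and \eqref{hess}, \eqref{frame}, \eqref{ode} give
\[
-\Lambda\le\cL u\le\cL w=-K+(n-1)\,\varphi'(\rho-\sigma)\coth\rho
\le-K+(n-1)\coth\sigma<-\Lambda,
\]
which is absurd. So $u\le w$, and the same argument applies to $-u$. Thus
$|u(x)-u(y)|=|u(x)|\le\varphi(d(x,y))$ for all $x\in\Ob$.

\medskip
\noindent\textbf{Step 2}: $Z\le0$ everywhere.

Suppose that $Z$ has a positive maximum at $(x,y)$. Then $s:=d(x,y)\in(0,D]$, and
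$x,y\in\Omega$ by Step 1. Let $\gamma:\R\to\HH^n$ be the unit speed geodesic with
$\gamma(0)=y$ and $\gamma(s)=x$. It may leave $\Omega$, but we evaluate $u$ only near
$x$ and $y$. The first derivatives of $Z$ vanish at $(x,y)$, so
\begin{equation}\label{first}
\nabla u(x)=\varphi'(s)\gamma'(s),\qquad\nabla u(y)=\varphi'(s)\gamma'(0).
\end{equation}
Both gradients have length $\varphi'(s)\le\theta$, hence $|\cL u|\le\Lambda$ at both
points.

The geodesic $\gamma$ lies in the timelike plane of $\LL^{n+1}$ spanned by $x$ and $y$.
Let $e_2,\dots,e_n$ be an orthonormal basis of the orthogonal complement of this plane.
Together with $e_1:=\gamma'$, these vectors form an orthonormal basis of the tangent
space both at $x$ and at $y$.

First we move the two points apart along $\gamma$. For small $t$, the distance between
$\gamma(s+t)$ and $\gamma(-t)$ is $s+2t$. Since $Z(\gamma(s+t),\gamma(-t))$ is maximal
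at $t=0$, we get
\begin{equation}\label{along}
u_{11}(x)-u_{11}(y)\le4\varphi''(s).
\end{equation}
Next, for $i\ge2$, we move them along the geodesics $x_t=x\cosh t+e_i\sinh t$ and
$y_t=y\cosh t+e_i\sinh t$. We have
\[
\cosh d(x_t,y_t)=-\langle x_t,y_t\rangle=\cosh s+(\cosh s-1)\sinh^2t,
\]
and therefore $d(x_t,y_t)=s+t^2\tanh(s/2)+O(t^4)$. Since $Z(x_t,y_t)$ is maximal at
$t=0$, we get
\begin{equation}\label{across}
u_{ii}(x)-u_{ii}(y)\le2\varphi'(s)\tanh(s/2)\le2.
\end{equation}
By \eqref{first}, formula \eqref{frame} holds at $x$ and at $y$ with the same
denominator $1-\varphi'(s)^2$. Hence \eqref{along}, \eqref{across} and \eqref{ode}
yield
\[
-2\Lambda\le\cL u(x)-\cL u(y)\le\frac{4\varphi''(s)}{1-\varphi'(s)^2}+2(n-1)
=-4K+2(n-1).
\]
This contradicts $K\ge\Lambda+n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
For $q\in\Ob$ and $z\in\R$ set
\[
f(q,z):=\lambda H(\lambda q),\qquad\text{where }\lambda=\min\{\max\{e^z,r_1\},r_2\}.
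\]
The function $f$ is bounded and $\alpha$-H\"older continuous, and it equals
$e^zH(e^zq)$ for $\log r_1\le z\le\log r_2$. Let $\theta$ be given by Proposition
\ref{grad} with $\Lambda:=n(1+\sup|f|)$. Fix a smooth function $m:[0,\infty)\to(0,1]$
with $m(s)=1-s$ for $s\le\theta^2$, and write $m_w:=m(|\nabla w|^2)$.

\medskip
\noindent\textbf{Step 1}: Bounds for the regularized problem.

Let $t\in[0,1]$ and let $u\in C^2(\Ob)$ solve
\begin{equation}\label{Pt}
\Delta u+\frac{\nabla^2u(\nabla u,\nabla u)}{m_u}=tn\big(1-\sqrt{m_u}\,f(q,u)\big)
\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
The right-hand side is at most $\Lambda$ in absolute value, and the left-hand side is
$\cL u$ wherever $|\nabla u|\le\theta$. By Proposition \ref{grad},
\begin{equation}\label{C1}
|u|\le D,\qquad|\nabla u|\le\theta\qquad\text{on }\Ob.
\end{equation}
In the Poincar\'e chart, \eqref{Pt} has the form required in (C). Its principal
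coefficients
\[
a^{ij}(x,p)=\mu^{-2}\delta_{ij}+\frac{\mu^{-4}p_ip_j}{m(\mu^{-2}|p|^2)}
\]
are smooth, positive definite and independent of $t$. The remaining term, which
includes the Christoffel symbols, is continuous and is bounded on bounded sets
uniformly in $t$. So there are $\beta\in(0,\alpha]$ and $C$, independent of $t$ and
$u$, such that $|u|_{1,\beta}\le C$.

\medskip
\noindent\textbf{Step 2}: Existence.

For $w\in C^{1,\beta}(\Ob)$, let $Tw$ be the solution $u$ of the linear problem
\begin{equation}\label{lin}
\Delta u+\frac{\nabla^2u(\nabla w,\nabla w)}{m_w}=n\big(1-\sqrt{m_w}\,f(q,w)\big)
\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
By (B), $T$ is well defined and maps bounded sets of $C^{1,\beta}(\Ob)$ to bounded sets
of $C^{2,\beta}(\Ob)$. These are relatively compact in $C^2(\Ob)$, hence in
$C^{1,\beta}(\Ob)$. If $w_k\to w$ in $C^{1,\beta}(\Ob)$, every $C^2$ limit point of
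$(Tw_k)$ solves \eqref{lin} and so equals $Tw$. Thus $T$ is continuous. Any solution of
$u=tTu$ solves \eqref{Pt}, so by Step 1 and (D) the map $T$ has a fixed point
$u\in C^{2,\beta}(\Ob)$.

For $w=u$ the data of \eqref{lin} are in $C^{0,\alpha}(\Ob)$, so
$u\in C^{2,\alpha}(\Ob)$ by (B). By \eqref{C1} we have $|\nabla u|\le\theta<1$ and
$m_u=1-|\nabla u|^2$. Therefore
\begin{equation}\label{Ef}
\cL u=n\Big(1-\sqrt{1-|\nabla u|^2}\,f(q,u)\Big)\quad\text{in }\Omega.
\end{equation}

\noindent\textbf{Step 3}: The graph lies in $\Cp$.

Recall that $\log r_1\le0\le\log r_2$ and $u=0$ on $\partial\Omega$. On the open set
$\{u>\log r_2\}\subset\Omega$, condition i) gives $f(q,u)\le1$. So $w:=u-\log r_2$
satisfies $L_uw\ge0$ there. On the open set $\{u<\log r_1\}\subset\Omega$ it gives
$f(q,u)\ge1$, whence
\[
\cL u\le n\Big(1-\sqrt{1-|\nabla u|^2}\Big)\le n|\nabla u|^2.
\]
So $w:=\log r_1-u$ satisfies $L_uw-n\langle\nabla u,\nabla w\rangle\ge0$ there. In each
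case $w$ is positive in the set and vanishes on its boundary, so the set is empty by
(A). Hence $\log r_1\le u\le\log r_2$, equation \eqref{Ef} coincides with \eqref{E},
and $u$ solves \eqref{P}.

\medskip
\noindent\textbf{Step 4}: Uniqueness.

Assume ii), and let $u,v$ be two solutions of \eqref{P} with graphs in $\Cp$. Both
satisfy \eqref{Ef}. For $q\in\Omega$ and $p\in T_q\HH^n$ with $|p|<1$, set
\[
G(q,p):=\Delta v+\frac{\nabla^2v(p,p)}{1-|p|^2}-n\Big(1-\sqrt{1-|p|^2}\,f(q,v)\Big),
\]
so that $G(q,\nabla v)=0$. On $U:=\{u>v\}\subset\Omega$ we have $f(q,u)\le f(q,v)$ by
ii), and thus
\[
L_u(u-v)\ge-G(q,\nabla u)=G(q,\nabla v)-G(q,\nabla u)=-\langle b,\nabla(u-v)\rangle,
\]
where $b:=\int_0^1\nabla_pG\big(q,(1-\tau)\nabla v+\tau\nabla u\big)\,d\tau$. This
vector field is well defined and continuous in $\Omega$, because the ball $\{|p|<1\}$
is convex. Since $u-v=0$ on $\partial U$, the set $U$ is empty by (A). Exchanging $u$
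and $v$, we conclude that $u=v$.
\end{proof}

\begin{remark}\label{rem:sign}
A spacelike graph $\Sigma(u)$ has mean curvature $H$ with respect to its future normal
exactly when \eqref{E} holds with the opposite sign on the right-hand side, see
\cite{CIM}. This means that $-u$ solves \eqref{E} for the function
$\tilde H(\lambda q):=\lambda^{-2}H(\lambda^{-1}q)$, defined on the cap of radii
$r_2^{-1},r_1^{-1}$. Applying Theorem \ref{main} to $\tilde H$, we obtain the
following, under the same regularity assumptions. If $H(r_1q)\le r_1^{-1}$ and
$H(r_2q)\ge r_2^{-1}$ for all $q\in\Ob$, then $\Cp$ contains a spacelike radial graph
over $\Omega$ with boundary $\partial\Omega$ and mean curvature $H$. It is unique if
$\lambda H(\lambda q)$ is non-decreasing in $\lambda$.
\end{remark}

\end{document}
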